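\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{SSOY prediction error conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mH}{\mathcal H}
\newcommand{\udim}{\overline{\dim}_B\,}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Press}{Pres}

\begin{document}

\title{The error exponent in the probabilistic Takens theorem}
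\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be the dimension of the natural measure of an attractor. By the probabilistic Takens theorem, $k>D$ delay coordinates of a typical observable determine almost every state. In 1998 Schroer, Sauer, Ott and Yorke conjectured a quantitative law: at resolution $\eps$, a large prediction error has probability of order $\eps^{k-D}$ if $k<2D$ and the reconstruction intersects itself, and probability zero if $k>2D$. We disprove both assertions for SRB measures of hyperbolic attractors and find the correct exponent. For every Lipschitz system and every measure, the probability is typically at most $\eps^{\Gamma_k-o(1)}$, where $\Gamma_k$ is given by an explicit formula in the R\'enyi dimensions. In the central range of $k$ it equals $k-D_{1/2}$. For hyperbolic attractors with conformal contraction, which include all those on surfaces, this bound is sharp for every $k$ strictly between $D$ and twice the dimension of the attractor. We also prove the conjectured lower bound, up to a factor $\eps^{o(1)}$, for essential self-intersections of arbitrary hyperbolic attractors.
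\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose that an experimentalist wants to forecast a system $T\colon X\to X$, $X\subset\R^N$, whose states are distributed according to a probability measure $\mu$ and can be seen only through an \emph{observable} $h\colon X\to\R$. The standard procedure represents a state by $k$ consecutive readings, using the \emph{delay-coordinate map}
\[
\phi_h(x)=\big(h(x),h(Tx),\ldots,h(T^{k-1}x)\big).
\]
The theorems of Takens \cite{T81} and of Sauer, Yorke and Casdagli \cite{SYC91} show, under mild conditions on periodic points, that $\phi_h$ is typically injective when $k>2\dim X$. Bara\'nski, Gutman and \'Spiewak \cite{BGS20} proved that for $k>\dim_H\mu$ it is typically injective on a set of full measure.

Data have a finite resolution $\eps$, so a null set of self-intersections can spoil the forecast on a set of positive measure. To use the shorter delay vectors one needs to know how large this set is. The usual forecast \cite{FS87} averages the successors of all recorded delay vectors that are $\eps$-close to the current vector $w$. Its \emph{prediction error} $\sigma_{h,\eps}(w)$ is the standard deviation of $\phi_h\circ T$ with respect to the normalized restriction of $\mu$ to $\phi_h^{-1}(B(w,\eps))$. The probability of an error larger than $\delta$ is
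\[
P_h(\eps,\delta)=\mu\big(\{x\in X:\sigma_{h,\eps}(\phi_h(x))>\delta\}\big).
\]
Schroer, Sauer, Ott and Yorke \cite[Conjecture 2]{SSOY98} proposed a scaling law for this quantity. We recall the two assertions that concern self-intersections for $k>D$, numbered as in \cite{BGS24a,BGS24b}.

\begin{conj}
Let $X$ be an attractor of a smooth diffeomorphism of a compact manifold, with a natural measure $\mu$ of information dimension $D$. For a generic $h$, small $\delta>0$ and all sufficiently small $\eps>0$, the following hold.
\begin{itemize}
\item[(ii)] If $D<k<2D$ and $\phi_h$ is not injective on $X$, then $C_1\eps^{k-D}\le P_h(\eps,\delta)\le C_2\eps^{k-D}$ for some $C_1,C_2>0$.
\item[(iv)] If $k>2D$, then $P_h(\eps,\delta)=0$.
\end{itemize}
\end{conj}

The other two assertions deal with $k<D$ and with injective $\phi_h$. They are treated in \cite{BGS24b} and \cite{BGS24a}, and the qualitative conjecture of \cite{SSOY98} is settled in \cite{BGS22,BGS24a}. For pointwise error bounds and for the choice of $k$ from data, see \cite{S25,S26}. As in these papers, we understand genericity as prevalence \cite{HSY92} with a polynomial probe. Let $h_1,\ldots,h_m$ be a basis of the polynomials on $\R^N$ of degree at most $4k+3$. A property holds for a \emph{typical} Lipschitz (resp.\ $C^2$) observable if, for every Lipschitz (resp.\ $C^2$) function $h$, it holds for
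\[
h_\alpha=h+\sum_{j=1}^m\alpha_jh_j
\]
for Lebesgue almost every $\alpha\in\R^m$. The best previous estimate towards (ii) is the following.

\begin{thm}[\cite{BGS24a}]\label{thm:old}
Let $T$ be a Lipschitz self-map of a compact set $X\subset\R^N$, let $\mu$ be a Borel probability measure on $X$, and let $k>\udim X$. Then for a typical Lipschitz observable $h$ and all $\delta,\theta>0$ we have $P_h(\eps,\delta)=O(\eps^{k-\udim X-\theta})$.
\end{thm}

An example in \cite{BGS24a} shows that the box-counting dimension cannot be replaced here by the information dimension for general measures. Whether it can be for natural measures is left open in \cite{BGS24b}. That paper also shows that the admissible range of $\delta$ in a lower bound has to depend on $h$, and poses assertion (ii), read in this way, as an open problem.

We solve both problems. The answer involves the \emph{R\'enyi dimensions}
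\[
D_q=\frac{\tau(q)}{1-q},\qquad
\tau(q)=\limsup_{n\to\infty}\frac{\log\sum_Q\mu(Q)^q}{n\log2},\qquad 0\le q<1,
\]
where $Q$ runs over the dyadic cubes of side $2^{-n}$ and positive measure. We put $\tau(1)=0$. Note that $D_0=\udim\supp\mu$. Here is the simplest case of our main result. It covers two-dimensional reconstructions of all hyperbolic attractors on surfaces with $D<2$.

\begin{thm}[{\bf Prediction error theorem}]\label{thm:simple}
Let $X$ be a hyperbolic attractor with $\dim E^s=1$ and $\dim E^u=u$, let $\mu$ be its SRB measure, and let $D<k\le2u$ $($which implies $k<2D)$. For a typical $C^2$ observable $h$, either $\phi_h$ is injective on $X$, or
\[
\lim_{\eps\to0}\frac{\log P_h(\eps,\delta)}{\log\eps}=k-D_{1/2}
\qquad\text{for all sufficiently small }\delta>0.
\]
Injectivity fails on a non-empty open set of observables. Assertion {\rm(ii)} holds for typical $h$ if and only if the ratio of the sum of the positive Lyapunov exponents to the negative one is the same for all periodic orbits in $X$. Otherwise $D_{1/2}>D$, and the upper bound in {\rm(ii)} fails by a power of $\eps$.
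\end{thm}

The ratio can be changed by perturbing $T$ near one periodic orbit. Hence the conjecture is false for an open and dense set of such attractors.

For general $k$ the exponent is
\begin{equation}\label{eq:Gamma}
\Gamma_k=\sup_{0<q\le1}\frac{k\min\{1-q,\frac12\}-\tau(q)}{q}\in[0,\infty].
\end{equation}
One half of the result needs no assumption on the dynamics beyond Lipschitz continuity.

\begin{thm}[{\bf Universal upper bound}]\label{thm:upper}
Let $T$ be a Lipschitz self-map of a compact set $X\subset\R^N$, let $\mu$ be a Borel probability measure on $X$, and let $k\in\N$. Then for a typical Lipschitz observable $h$ and every $\delta>0$,
\[
\liminf_{\eps\to0}\frac{\log P_h(\eps,\delta)}{\log\eps}\ge\Gamma_k.
\]
\end{thm}

Taking $q=\frac12$ gives $\Gamma_k\ge k-D_{1/2}\ge k-\udim X$, so this strengthens Theorem~\ref{thm:old}.

The extended version of Theorem~\ref{thm:simple} is Theorem~\ref{thm:main}. It shows that $\Gamma_k$ is the exact exponent in the whole range $D<k<2D_0$ for attractors with conformal contraction. The exponent has three regimes, and $k-D_{1/2}$ is the middle one. The same theorem proves the lower bound $P_h(\eps,\delta)\ge\eps^{k-D+o(1)}$ of (ii) for every hyperbolic attractor. Both statements assume that the self-intersections of $\phi_h$ are \emph{essential} (Definition~\ref{def:ess}). By Theorem~\ref{thm:ess}, this holds with positive probability near any observable that identifies two points which are not both periodic. In the setting of Theorem~\ref{thm:simple} it is typically equivalent to non-injectivity. In Section~\ref{sec:ex} we give explicit counterexamples to (ii) and (iv).

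The order $\frac12$ has a simple heuristic explanation. A large error requires two sheets of \emph{comparable} mass in one $\eps$-ball. If $n$ cubes of side $\eps$ have mass about $p$, then about $n^2\eps^k$ pairs of them collide, and these carry mass $\eps^k(n\sqrt p)^2$. The dominant value of $p$ is therefore the one that dominates $\sum\mu(Q)^{1/2}$. In general it is not the mass $\eps^D$ of a $\mu$-typical cube.

The part $q\ge\frac12$ of \eqref{eq:Gamma} has the form of Gallager's random coding exponent, and the proof of Theorem~\ref{thm:upper} uses his fractional moment bound \cite{G65}. The part $q<\frac12$ reflects the difference between typical and average codes, cf.\ \cite{BF02}. The main difficulty in the lower bound is to find sheets whose masses agree up to a constant, when local dimensions control them only up to $\eps^{o(1)}$. We do this by moving the observed point along unstable manifolds until the two masses balance.

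\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects notation and facts on hyperbolic attractors. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, and the extended prediction error theorem in Section~\ref{sec:lower}. In Section~\ref{sec:ess} we study essential self-intersections and deduce Theorem~\ref{thm:simple}. Section~\ref{sec:ex} contains the examples.

\section{Preliminaries}\label{sec:prelim}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the points and scales involved, and $A\asymp B$ if $A\lesssim B\lesssim A$. Balls are open and Euclidean, and $\log0=-\infty$. The \emph{local dimension} of a measure $\nu$ at $x$ is $\lim_{r\to0}\log\nu(B(x,r))/\log r$.

For a fixed $h$ we write $\phi_\alpha$, $\sigma_{\alpha,\eps}$ and $P_\alpha$ for the objects associated with $h_\alpha$. For $z=(x,y)\in X\times X$ let
\[
G_\alpha(z)=\phi_\alpha(x)-\phi_\alpha(y)=A_z\alpha+G_0(z),
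\]
where $A_z$ is a $k\times m$ matrix. Polynomials of degree at most $4k+3$ interpolate arbitrary values at $4k+4$ points, and arbitrary values and gradients at $2k+2$ points. When testing linear independence, we may therefore identify the rows of $A_z$ with the signed measures $\delta_{T^jx}-\delta_{T^jy}$, $0\le j<k$. For a matrix $A$ put $\Jac A=\sqrt{\det AA^{\top}}$. If $\Omega\subset\R^m$ is a ball, the coarea formula gives
\begin{equation}\label{eq:coarea}
\Leb\{\alpha\in\Omega:A\alpha+w\in E\}\lesssim\Leb(E)/\Jac A.
\end{equation}

\subsection*{Hyperbolic attractors}
Let $T$ be a $C^\infty$ diffeomorphism of a compact manifold $M\subset\R^N$. A \emph{hyperbolic attractor} is a topologically transitive attracting hyperbolic set $X$, with splitting $E^s\oplus E^u$ and $u=\dim E^u\ge1$. We allow $X=M$. Its natural measure is the SRB measure $\mu$. We use the following standard facts; see \cite{B75,KH95,PS82} for the first two.
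\begin{enumerate}[(H1)]
\item The unstable discs $W_\eta(y)$ of small radius $\eta$ lie in $X$ and depend continuously on $y\in X$ in the $C^2$ topology. The bundle $E^u$ is H\"older on $X$ with some exponent $\gamma_0>0$. There are countably many periodic points.
\item We have $\supp\mu=X$, and the conditional measures of $\mu$ on unstable discs have densities bounded away from $0$ and $\infty$. Thus $\mu\asymp\int\vol|_{W_\eta(y)}\,d\mu(y)$ for each fixed small $\eta$.
\item The local dimension of $\mu$ equals $D$ almost everywhere \cite{BPS99}. By (H2), $D\ge u$.
\end{enumerate}

\begin{lem}\label{lem:leaves}
Let $X$ be a hyperbolic attractor.
\begin{enumerate}[\rm(a)]
\item There is $C>0$ such that $\mu(B(p,Cs))\gtrsim\mu(B(x,s))$ whenever $R$ is small, $p\in W_{2R}(x)$ and $R^{1+\gamma_0}\le s\le R$.
\item Let $\phi\colon M\to\R^k$ be $C^2$, with $d\phi$ injective on $E^u$ over a compact set $U\subset X$. Then for $w\in\R^k$ and small $0<s\le\eps$,
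\[
\mu\big\{v\in U:\big|\,\|\phi(v)-w\|-\eps\,\big|\le s\big\}\lesssim\sqrt{s/\eps}\;\mu\big(\phi^{-1}(B(w,3\eps))\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By (H2), it suffices in each case to compare volumes in $W_\eta(y)$ and $W_{2\eta}(y)$, for a small fixed $\eta$.

(a) Suppose $W_\eta(y)$ meets $B(x,s)$. Its volume in this ball is $\lesssim s^u$. Within distance $O(R)$ of $x$, the discs $W_{2\eta}(y)$ and $W_\eta(x)$ are graphs over $E^u(x)$ whose slopes differ by $O(R^{\gamma_0})$. So $W_{2\eta}(y)$ passes within $O(s+R^{1+\gamma_0})=O(s)$ of $p$, and has volume $\gtrsim s^u$ in $B(p,Cs)$.

(b) Take $\eta$ so small that $\phi$ is uniformly bi-Lipschitz on the discs $W_{2\eta}(y)$ that meet $U$. Suppose $W_\eta(y)$ meets the set on the left. The intersection lies in a disc of radius $O(\eps)$, which we parametrize as a graph. There $\|\phi-w\|=O(\eps)$, so the second derivative of $\|\phi-w\|^2$ along each coordinate line is $\gtrsim1$. On such a line, this function takes values in a given interval of length $4s\eps$ only on a set of length $\lesssim\sqrt{s\eps}$. Hence the intersection has volume $\lesssim\sqrt{s/\eps}\,\eps^u$. On the other hand, $W_{2\eta}(y)\cap\phi^{-1}(B(w,3\eps))$ has volume $\gtrsim\eps^u$.
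\end{proof}

We call $X$ \emph{conformal} if, in some Riemannian metric, $dT|E^s(x)$ is a positive multiple $\lambda(x)$ of an isometry for every $x\in X$. This is automatic when $\dim E^s=1$, and nothing is required of $E^u$. Let $J$ be the unstable Jacobian. A conformal attractor is \emph{monofractal} if the ratio of the sums of $\log J$ and $\log\lambda$ is the same on all periodic orbits. The next lemma is a form of the classical multifractal formalism, cf.\ \cite{Si94,P97}. We include the proof because we need auxiliary measures that are smooth along unstable discs.

\begin{lem}\label{lem:gibbs}
Let $X$ be conformal. Then $\tau$ extends to a convex analytic function on $\R$, and there are measures $\nu_q=\int\vol|_{W_\eta(y)}\,d\pi_q(y)$, with $\supp\pi_q=X$, such that for each $q\in\R$
\begin{equation}\label{eq:gibbs}
\nu_q(B(x,r))\asymp\mu(B(x,r))^q\,r^{\tau(q)}\qquad(x\in X,\ 0<r\le1).
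\end{equation}
In particular $\nu_0\asymp\mH^{D_0}|_X$. Put $a(q)=-\tau'(q)$ and $f(q)=\tau(q)+qa(q)$. Then the following hold.
\begin{enumerate}[\rm(a)]
\item For $0<q\le1$, at $\nu_q$-almost every point the local dimensions of $\nu_q$ and $\mu$ are $f(q)$ and $a(q)$, respectively.
\item For $0<q\le1$ and $0<\gamma<f(q)$, every ball $B(x,\rho)$ with $x\in X$, $\rho\le1$, carries a probability measure $\nu'\ll\nu_q$ such that $\nu'(B(y,s))\lesssim(s/\rho)^\gamma$ for all $y,s$.
\item We have $f(0)=D_0$ and $f(1)=D>u$. If $X$ is monofractal, then $\mu(B(x,r))\asymp r^D$ and $f\equiv D$. Otherwise $\tau$ is strictly convex and $f$ is strictly decreasing on $[0,1]$.
\item The bundle $E^u$ is Lipschitz on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\zeta(q)$ by $\Press(-q\log J+\zeta(q)\log\lambda)=0$, where $\Press$ is the topological pressure, and let $\pi_q$ be the equilibrium state of this H\"older potential. By thermodynamic formalism \cite{B75,R78}, $\zeta$ is convex and analytic, $\zeta'<0$, $\zeta(1)=0$ and $\pi_1=\mu$. Write $\lambda_n(x)=\prod_{j=1}^n\lambda(T^{-j}x)$, and define $J_n$ in the same way. By the Gibbs property, a backward Bowen ball at $x$ of length $n$ and fixed small radius has $\pi_q$-measure $\asymp J_n(x)^{-q}\lambda_n(x)^{\zeta(q)}$.

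Choose $n$ with $\lambda_n(x)\asymp r$. By conformality and bounded distortion, $T^{-j}$ expands a stable disc around $x$ by a factor $\asymp1/\lambda_j(x)$ in all directions, as long as the image stays small. Apply this to the point where $W^s_{\rm loc}(x)$ meets $W^u_{\rm loc}(y)$. It shows that if $W_\eta(y)$ meets $B(x,r)$, then $y$ lies in a backward Bowen ball at $x$ of length $n-O(1)$ and radius $O(\eta)$. Conversely, for $y$ in a Bowen ball of length $n+O(1)$ and sufficiently small fixed radius, $W_{\eta/2}(y)$ meets $B(x,r/2)$. Hence
\begin{equation}\label{eq:balls}
\nu_q(B(x,r))\asymp r^{u+\zeta(q)}J_n(x)^{-q}.
\end{equation}
All these measures are therefore doubling. Since $\nu_1\asymp\mu$, we obtain \eqref{eq:gibbs} with the exponent $(1-q)u+\zeta(q)$. Summing over an $r$-net identifies this exponent with $\tau(q)$ on $[0,1]$.

For $p\in\R$ let $e(p)=(1+p)\tau(q)-\tau((1+p)q)$, so that $e(0)=0$ and $e'(0)=f(q)$. Summing \eqref{eq:gibbs}, for $q$ and $(1+p)q$, over an $s$-net of $B=B(x,\rho)$ gives
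\[
\int_B\nu_q(B(y,s))^p\,d\nu_q(y)\lesssim(s/\rho)^{e(p)}\nu_q(B)^{1+p}\qquad(s\le\rho).
\]
Use this with small $p$ of both signs and dyadic $s$. Markov's inequality and the Borel--Cantelli lemma show that $\nu_q$ has local dimension $f(q)$ almost everywhere, and then (a) follows from \eqref{eq:gibbs}. For (b), take $p>0$ with $e(p)>p\gamma$. If $C$ is large, the points $y\in B$ with $\nu_q(B(y,2^{-i}\rho))\le C2^{-i\gamma}\nu_q(B)$ for all $i\ge0$ carry at least half of $\nu_q(B)$. Let $\nu'$ be the normalized restriction of $\nu_q$ to these points.

The first claim in (c) follows from (a) and $a(1)=u-\zeta'(1)$. If $X$ is monofractal, the Liv\v sic theorem gives $J_n\asymp\lambda_n^{-c}$ for some $c$, and \eqref{eq:balls} applies. If $\tau$ is not strictly convex, it is affine by analyticity. Then
\[
\Press\big(\zeta(0)\log\lambda-q(\log J+\zeta(0)\log\lambda)\big)=0\qquad\text{for all }q\in\R.
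\]
By the variational principle, $\log J+\zeta(0)\log\lambda$ has zero sum on each periodic orbit, so $X$ is monofractal. Finally, $f'=-q\tau''$.

Part (d) is the usual bunching argument \cite{HPS77}. Let $Q(x,y)=\dist(E^u(x),E^u(y))/\|x-y\|$. The derivative of $T^n$ contracts $u$-planes near $E^u$ by a factor $\lesssim\|dT^n|E^s\|\,\|(dT^n|E^u)^{-1}\|$. By conformality, $T^n$ multiplies small distances by a factor $\gtrsim\|dT^n|E^s\|$. So for a large fixed $n$ we have $Q(T^nx,T^ny)\le\frac12Q(x,y)+C$ whenever $x,y$ are close. Iterate a close pair backwards. Either the points eventually separate, or they lie in a common unstable disc. In both situations $Q$ is bounded, and the inequality carries the bound forward.
\end{proof}

\section{Universal upper bound}\label{sec:upper}

In this section $T$ is an arbitrary Lipschitz map. The following observation is a qualitative form of the rank argument in \cite{BGS24a}.

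\begin{lem}\label{lem:future}
If $\phi_\alpha(x)=\phi_\alpha(y)$ and $\phi_\alpha(Tx)\ne\phi_\alpha(Ty)$, then $\rank A_{(x,y)}=k$.
\end{lem}

\begin{proof}
Otherwise $\sum_{j\le l}c_j(\delta_{T^jx}-\delta_{T^jy})=0$ for some $l<k$ with $c_l\neq0$. Push this identity forward by $T^{k-l}$ and integrate $h_\alpha$. The terms with $j<l$ vanish, so $h_\alpha(T^kx)=h_\alpha(T^ky)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:upper}]
By monotonicity in $\delta$, it suffices to fix $\delta$ and a closed ball $\Omega\subset\R^m$. Let $\mathbb E$ denote the average over $\Omega$. Let $L\ge1$ bound the Lipschitz constant of $\phi_\alpha$ and the diameter of $\phi_\alpha(X)$ for $\alpha\in\Omega$. The set
\[
K=\{(x,y,\alpha)\in X\times X\times\Omega:\|\phi_\alpha(Tx)-\phi_\alpha(Ty)\|\ge\delta/2\}
\]
is compact. By Lemma~\ref{lem:future}, there is $c_0>0$ such that
\begin{equation}\label{eq:jac}
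(z,\alpha)\in K\ \text{ and }\ \|G_\alpha(z)\|\le c_0\quad\Longrightarrow\quad\Jac A_z\ge c_0.
\end{equation}

Let $n$ be large and $\eps_n=L\sqrt N\,2^{-n}$. For dyadic cubes $Q,Q'$ of side $2^{-n}$, write $Q\sim_\alpha Q'$ if some $z\in Q\times Q'$ satisfies $(z,\alpha)\in K$ and $\|G_\alpha(z)\|\le2\eps_n$. If this happens for some parameter, fix one such $z$. Then $\Jac A_z\ge c_0$, and $\|G_\alpha(z)\|\le4\eps_n$ for every $\alpha$ with $Q\sim_\alpha Q'$. By \eqref{eq:coarea},
\begin{equation}\label{eq:collide}
\Leb\{\alpha\in\Omega:Q\sim_\alpha Q'\}\lesssim2^{-kn}.
\end{equation}

Let $\eps_n<\eps\le2\eps_n$, and suppose that $x\in Q$ satisfies $\sigma_{\alpha,\eps}(\phi_\alpha(x))>\delta$. The set $H=\phi_\alpha^{-1}(B(\phi_\alpha(x),\eps))$ contains $Q\cap X$, and the mean of $\|\phi_\alpha(Ty)-\phi_\alpha(Tx)\|^2$ over $y\in H$ exceeds $\delta^2$. So the points $y\in H$ with $(x,y,\alpha)\in K$ have measure at least $c\mu(H)$, where $c=3\delta^2/(4L^2)$. It follows that
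\begin{equation}\label{eq:bad}
\sum_{Q'\sim_\alpha Q}\mu(Q')\ge c\mu(Q).
\end{equation}
Thus $P_\alpha(\eps,\delta)\le S_n(\alpha)$, where $S_n(\alpha)$ is the total mass of the cubes satisfying \eqref{eq:bad}.

Fix $q\in(0,1)$ and put $\Sigma_n=\sum_Q\mu(Q)^q$. Since $t\mapsto t^q$ is subadditive, \eqref{eq:bad} implies $\mu(Q)^q\lesssim\sum_{Q'\sim_\alpha Q}\mu(Q')^q$. If $q\ge\frac12$, put $\rho=(1-q)/q\le1$. Then $\mu(Q)=\mu(Q)^q\mu(Q)^{q\rho}$, so Jensen's inequality and \eqref{eq:collide} give
\[
\mathbb E\,S_n\lesssim\sum_Q\mu(Q)^q\Big(\mathbb E\sum_{Q'\sim_\alpha Q}\mu(Q')^q\Big)^\rho\lesssim2^{-k\rho n}\,\Sigma_n^{1/q}.
\]
If $q\le\frac12$, then $t\mapsto t^{2q}$ is subadditive as well, and
\[
\mathbb E\,S_n^{2q}\lesssim\mathbb E\sum_{Q\sim_\alpha Q'}\mu(Q)^q\mu(Q')^q\lesssim2^{-kn}\,\Sigma_n^2.
\]
In both cases, Markov's inequality and the Borel--Cantelli lemma show that for almost every $\alpha$
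\[
\liminf_{n\to\infty}\frac{-\log S_n(\alpha)}{n\log2}\ge\frac{k\min\{1-q,\frac12\}-\tau(q)}q.
\]
For $q=1$ this is trivial. Taking a sequence of values of $q$ along which the supremum in \eqref{eq:Gamma} is approached ends the proof.
\end{proof}

\section{Prediction error theorem}\label{sec:lower}

From now on $X$ is a hyperbolic attractor, $\mu$ is its SRB measure, $k>D$, and observables are $C^2$ functions on $M$.

\begin{defn}\label{def:ess}
A pair $(x,y)\in X\times X$ is \emph{free} if the points $T^jx$, $T^jy$, $0\le j\le2k$, are pairwise distinct. A free pair is \emph{regular} for $h$ if $\phi_h(Tx)\ne\phi_h(Ty)$ and, at both $x$ and $y$, the derivative $d\phi_h$ has maximal rank and is injective on $E^u$. Let $\kappa$ be a finite measure on $X$. We say that $\phi_h$ has \emph{$\kappa$-essential self-intersections} if, for some compact set $Z$ of regular pairs,
\[
\limsup_{\eps\to0}\ \eps^{-k}\,(\kappa\times\kappa)\{(x,y)\in Z:\|\phi_h(x)-\phi_h(y)\|\le\eps\}>0.
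\]
\end{defn}

This is positivity of a self-intersection local time in the sense of \cite{GH80}. When $\kappa$ is a Hausdorff measure, the condition does not involve $\mu$.

\begin{thm}[{\bf Prediction error theorem -- extended version}]\label{thm:main}
For a typical $C^2$ observable $h$ there is $\delta_0>0$ such that the following hold for $0<\delta<\delta_0$.
\begin{enumerate}[\rm(a)]
\item If $D<k<2D$ and $\phi_h$ has $\mu$-essential self-intersections, then
\[
\limsup_{\eps\to0}\frac{\log P_h(\eps,\delta)}{\log\eps}\le k-D.
\]
\item If $X$ is conformal, $D<k<2D_0$ and $\phi_h$ has $\mH^{D_0}$-essential self-intersections, then
\[
\lim_{\eps\to0}\frac{\log P_h(\eps,\delta)}{\log\eps}=\Gamma_k=
\begin{cases}
a(q)-k,\ \text{ where }f(q)=k,&\text{if }k\le f(\frac12),\\[2pt]
k-D_{1/2}&\text{if }f(\frac12)\le k\le2f(\frac12),\\[2pt]
a(q),\ \text{ where }f(q)=\frac k2,&\text{if }k\ge2f(\frac12),
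\end{cases}
\]
with $q\in(0,1)$. If $k\le2D$ and $X$ is not monofractal, then $\Gamma_k<k-D$.
\item If in {\rm(b)} the attractor is monofractal and $k\ge\dim M$, then $P_h(\eps,\delta)\asymp\eps^{k-D}$ for small $\eps$.
\end{enumerate}
\end{thm}

We first localize. Let $(x_0,y_0)$ be free. For $i=1,\ldots,5$ put
\[
U_i=X\cap B(x_0,ir_0),\qquad V_i=X\cap B(y_0,ir_0),\qquad Z_i=U_i\times V_i.
\]
Take $r_0$ so small that the sets $T^jU_5$, $T^jV_5$, $0\le j\le2k$, have disjoint closures, and that some $k$ fixed columns of $A_z$ form an invertible matrix $A_z'$ for all $z\in\overline{Z_5}$. We call this a \emph{chart}. Splitting $\alpha=(t,\beta)\in\R^k\times\R^{m-k}$ accordingly, we can write
\begin{equation}\label{eq:split}
G_\alpha(z)=A'_z\,\big(t-g_\beta(z)\big).
\end{equation}

\begin{lem}\label{lem:trans}
Fix a chart and a ball $\Omega\subset\R^m$, and let $\Omega_z(s)=\{\alpha\in\Omega:\|G_\alpha(z)\|\le s\}$. For $s,s'>0$ we have
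\[
\Leb\big(\Omega_z(s)\cap\Omega_{z'}(s')\big)\lesssim
\begin{cases}
s^k\min\{1,s'/\|z-z'\|\}^k&\text{if }z,z'\in Z_5,\\
s^k(s')^k&\text{if }z=(x,y)\in Z_2,\ z'=(x,v),\ v\notin U_3\cup V_3.
\end{cases}
\]
\end{lem}

\begin{proof}
The bound $\Leb\Omega_z(s)\lesssim s^k$ follows from \eqref{eq:split}. Let $z=(x,y)$ and $z'=(x',y')$ be distinct points of $Z_5$, say with $\|x-x'\|\ge\|y-y'\|$. Consider the first $k$ points of the orbits of $x,y,x',y'$. For $j<k$ let $p_j$ be the product of the affine functions $\langle\,\cdot-v,\,T^jx'-v\rangle/\|T^jx'-v\|$ over all these points $v\ne T^jx'$. Its coefficients are bounded, and $p_j(T^jx')\gtrsim\|z-z'\|$. On $p_0,\ldots,p_{k-1}$ the matrix $A_z$ vanishes, while $A_{z'}$ is diagonal with entries $p_j(T^jx')$. Together with the $k$ columns of $A_z'$, this gives a block triangular $2k\times2k$ matrix with determinant of size $\gtrsim\|z-z'\|^k$. So the matrix formed by the rows of $A_z$ and $A_{z'}$ has $\Jac\gtrsim\|z-z'\|^k$, and \eqref{eq:coarea} applies.

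In the second case, by compactness it suffices to show that the rows of $A_{(x,y)}$ and $A_{(x,v)}$ are independent whenever $(x,y)$ is free and $v\ne x,y$. A linear relation has the form
\[
\sum_{j<k}\big(c_j\delta_{T^jx}+c'_j\delta_{T^jy}+c''_j\delta_{T^jv}\big)=0,\qquad c+c'+c''=0.
\]
By freeness, the orbit segment of $v$ misses one of the other two, say that of $y$. Then $c'=0$ and $\sum c_j\delta_{T^jx}=\sum c_j\delta_{T^jv}$. If $c\ne0$, this forces $v=T^lx$ with $0<|l|<k$. The finite set $\{j:c_j\ne0\}$ is then invariant under translation by $l$, which is impossible.
\end{proof}

For a finite measure $\omega$ on $Z_5$ put
\[
\Theta^s_\omega(\alpha)=\frac{\omega\{z:\|t-g_\beta(z)\|\le s\}}{\Leb B(t,s)},\qquad
\Theta_\omega=\lim_{s\to0}\Theta^s_\omega.
\]
By differentiation of the measures $(g_\beta)_*\omega$, the limit exists and is finite for almost every $\alpha$. Where it is positive, $\omega\{\|G_\alpha\|\le s\}\asymp s^k$ for small $s$. Where it vanishes, this measure is $o(s^k)$. Let $\Lambda_\omega$ be the measure $d(g_\beta)_*\omega(t)\,d\beta$ on $\R^m$, and let $I_k(\omega)=\iint\|z-z'\|^{-k}\,d\omega\,d\omega$. The next lemma is Kaufman's energy argument, see \cite[Chapter 9]{M95}.

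\begin{lem}\label{lem:density}
If $I_k(\omega)<\infty$, then $\Lambda_\omega=\Theta_\omega\,d\alpha$ and $\int_\Omega\Theta_\omega^2\lesssim I_k(\omega)$ for each ball $\Omega$. The identity $\Lambda_\omega=\Theta_\omega\,d\alpha$ also holds for $\omega=(\nu\times\nu)|_{Z_i}$, if $\nu$ has local dimension $f>k/2$ almost everywhere.
\end{lem}

\begin{proof}
Lemma~\ref{lem:trans} gives $\int_\Omega(\Theta^s_\omega)^2\lesssim I_k(\omega)$, and $\Theta^s_\omega\,d\alpha\to\Lambda_\omega$ weakly. So $\Lambda_\omega$ has a density satisfying the same bound, and this density is $\Theta_\omega$ by the Lebesgue differentiation theorem. For the last claim, fix $\gamma\in(k/2,f)$. Up to a $\nu$-null set, $X$ is an increasing union of sets $Y$ on which $\nu(B(x,r))\lesssim r^\gamma$, and $\omega|_{Y\times Y}$ has finite energy.
\end{proof}

A chart and an open ball $\Omega$ are \emph{admissible} if there is $\Delta>0$ such that for all $\alpha\in\overline\Omega$, every pair in $\overline{Z_5}$ is regular for $h_\alpha$ and
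\[
\dist\big(\phi_\alpha(TU_5),\phi_\alpha(TV_5)\big)\ge\Delta.
\]
If $k\ge\dim M$, we also require $\phi_\alpha$ to be bi-Lipschitz on $U_5$ and on $V_5$. Regularity is an open condition. Hence countably many admissible sets $Z_1\times\Omega$ cover all $(z,\alpha)$ such that $z$ is regular for $h_\alpha$. For almost every $\alpha$ with $\kappa$-essential self-intersections, one of them satisfies
\begin{equation}\label{eq:positive}
\alpha\in\Omega\qquad\text{and}\qquad\Theta_{(\kappa\times\kappa)|Z_1}(\alpha)>0.
\end{equation}

The following proposition is the main step of the proof.

\begin{prop}\label{prop:key}
Let $k/2<f<k$, $0<q\le1$ and $a\ge0$. Let $\nu$ be a finite measure on $X$ such that
\begin{equation}\label{eq:dom}
\mu(B(x,r))^q\lesssim r^{qa-f}\nu(B(x,r))\qquad(x\in X,\ 0<r\le1),
\end{equation}
and such that at $\nu$-almost every point the local dimensions of $\nu$ and $\mu$ are $f$ and $a$. Fix an admissible chart and ball $\Omega$. Then for almost every $\alpha\in\Omega$ with $\Theta_{(\nu\times\nu)|Z_2}(\alpha)>0$ and all $0<\delta<\Delta/5$,
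\[
\limsup_{\eps\to0}\frac{\log P_\alpha(\eps,\delta)}{\log\eps}\le k+a-2f.
\]
\end{prop}

\begin{proof}
Fix a small $\theta>0$. For $\rho_0>0$ let $Y$ be the set of $x\in X$ such that
\[
\nu(B(x,\rho))\le\rho^{f-\theta}\quad\text{and}\quad\mu(B(x,\rho))\ge\rho^{a+\theta}\qquad\text{for all }\rho\le\rho_0,
\]
and let $\omega=(\nu\times\nu)|_{Z_2\cap(Y\times Y)}$. By Lemma~\ref{lem:density}, $\Theta_\omega$ increases to $\Theta_{(\nu\times\nu)|Z_2}$ almost everywhere as $\rho_0\downarrow0$. So it is enough to prove the bound $k+a-2f+O(\theta)$ for almost every $\alpha\in\Omega$ with $\Theta_\omega(\alpha)>0$.

Let $L\ge1$ be a common Lipschitz constant of the maps $\phi_\alpha$, $\alpha\in\Omega$. Put $c_1=5/(k-f)$, $c_2=kc_1+2$ and $c_3=2c_2/q+6$. For $r=2^{-n}$ define two further scales and a mass threshold by
\[
R=r^{1-c_1\theta},\qquad s=r^{1+c_3\theta},\qquad b=r^{a+2\theta}.
\]
We take $\theta$ so small that $R^k\le r^{f+4\theta}$ and $R^{1+\gamma_0}=o(s)$, and we take $n$ large. For $x\in X$ choose, in a Borel way, a point $\hat x\in W_{2R}(x)$ with $\|\hat x-x\|=R$.

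\smallskip
\emph{Step 1. Most collisions are not disturbed by other parts of the attractor.}
For $z=(x,y)\in Z_2\cap(Y\times Y)$ and $\phi=\phi_\alpha$, let $H=\phi^{-1}(B(\phi(x),10LR))$ and
\begin{align*}
m_1&=\nu(H),\qquad m_2=\nu\big(H\setminus(U_3\cup V_3)\big),\\
m_3&=\nu\big(V_5\cap\phi^{-1}(B(\phi(\hat x),2Lr))\big)+\nu\big(U_5\cap\phi^{-1}(B(\phi(\hat y),2Lr))\big).
\end{align*}
We integrate these over $\alpha\in\Omega_z(s)$, using Fubini's theorem and Lemma~\ref{lem:trans}. Points $v\notin U_3\cup V_3$ are covered by the second case of the lemma. For the rest of $m_1$ we use the first case, with $z'=(v,y)$ if $v\in U_3$ and $z'=(x,v)$ if $v\in V_3$. For $m_3$ we use it with $z'=(\hat x,v)$ and $z'=(v,\hat y)$. Since $f<k$, for $x\in Y$ we have
\[
\int\max\{R,\|v-x\|\}^{-k}\,d\nu(v)\lesssim R^{f-\theta-k}.
\]
We obtain
\begin{align*}
s^{-k}\int_{\Omega_z(s)}m_1\,d\alpha&\lesssim R^{f-\theta}\le r^{f-(c_2-1)\theta},\\
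s^{-k}\int_{\Omega_z(s)}(m_2+m_3)\,d\alpha&\lesssim R^k+r^kR^{f-\theta-k}\lesssim r^{f+4\theta}.
\end{align*}
Call $z$ \emph{good} for $\alpha$ if
\[
\|G_\alpha(z)\|\le s,\qquad m_1\le r^{f-c_2\theta},\qquad m_2+m_3\le r^{f+3\theta}.
\]
By Markov's inequality,
\[
\int_\Omega s^{-k}\,\omega\{z:\|G_\alpha(z)\|\le s,\ z\text{ is not good}\}\,d\alpha\lesssim r^\theta.
\]
This is summable in $n$, so the integrand tends to $0$ almost everywhere. Hence, for almost every $\alpha\in\Omega$ with $\Theta_\omega(\alpha)>0$,
\begin{equation}\label{eq:many}
\omega\{z:z\text{ is good}\}\gtrsim s^k\qquad\text{for all large }n.
\end{equation}
Fix such an $\alpha$. From now on constants may depend on it.

\smallskip
\emph{Step 2. Every good collision produces a ball of badly predicted points.}
Let $\eps\in[r/2,r]$ and $S=\{p\in X:\sigma_{\alpha,\eps}(\phi(p))\ge\Delta/5\}$. Let $F_1(w)$, $F_2(w)$ and $F_3(w)$ be the $\mu$-measures of the parts of $\phi^{-1}(B(w,\eps))$ lying in $U_4$, in $V_4$ and in neither set, respectively.

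Covering a Borel set $E\subset X$ by $r$-balls centred in $E$ with bounded overlap, we get from \eqref{eq:dom} that $\mu(E)^q\lesssim r^{qa-f}\nu(E^r)$, where $E^r$ is the $r$-neighbourhood of $E$. Let $(x,y)$ be good and $\|w-\phi(x)\|\le4LR$. The bound on $m_2+m_3$ then gives
\begin{equation}\label{eq:small}
F_3(w)\le b,\qquad F_2(\phi(\hat x))\le b,\qquad F_1(\phi(\hat y))\le b.
\end{equation}
The bound on $m_1$ gives $\mu(\phi^{-1}(B(w,3\eps)))\lesssim r^{a-c_2\theta/q}$. Since $\sqrt{s/r}\,r^{a-c_2\theta/q}=r^{a+3\theta}$, Lemma~\ref{lem:leaves}(b) yields
\begin{equation}\label{eq:cont}
|F_i(w)-F_i(w')|\le b/10\qquad\text{for }i=1,2\text{ and }\|w-w'\|\le s.
\end{equation}
By Lemma~\ref{lem:leaves}(a) and the definition of $Y$,
\begin{equation}\label{eq:slide}
\mu(B(p,\rho))\gtrsim\rho^{a+\theta}\qquad\text{for }p\in W_{2R}(x)\cup W_{2R}(y),\quad s/L\le\rho\le r.
\end{equation}
Taking $\rho=\eps/L$, we see that $F_1\circ\phi\ge b$ on $W_{2R}(x)$ and $F_2\circ\phi\ge b$ on $W_{2R}(y)$.

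Now move from $\hat x$ to $x$ inside $W_{2R}(x)$, jump to $y$, and move to $\hat y$ inside $W_{2R}(y)$. We can do this in finitely many steps, each of which changes $\phi$ by at most $s$. By \eqref{eq:small}, the function $(F_1-F_2)\circ\phi$ is non-negative at the start and non-positive at the end. By \eqref{eq:cont}, its modulus is at most $b/5$ at some point $p$ of this sequence. Also $\max\{F_1,F_2\}\ge b$ at $\phi(p)$.

Let $p'\in X\cap B(p,s/L)$. Using \eqref{eq:cont} again, at $\phi(p')$ we have $|F_1-F_2|\le2b/5$, $\min\{F_1,F_2\}\ge b/2$ and $F_3\le b$. Hence $F_1+F_2+F_3\le5\min\{F_1,F_2\}$. The variance is half the mean square distance between two independent samples, so
\begin{equation}\label{eq:var}
\sigma_{\alpha,\eps}^2\ge\frac{F_1F_2}{(F_1+F_2+F_3)^2}\,\Delta^2,
\end{equation}
and at $\phi(p')$ this is at least $\Delta^2/25$. Thus $X\cap B(p,s/L)\subset S$.

\smallskip
\emph{Step 3. Counting.}
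By Step 2 and \eqref{eq:slide}, for a suitable $c>0$ every good pair has a coordinate in
\[
Y^*=\{x\in Y:\mu(S\cap B(x,3R))\ge cs^{a+\theta}\}.
\]
Fix one coordinate of a good pair. All points that complete it to a good pair lie in the set $H$ of the original pair, so they have $\nu$-measure at most $r^{f-c_2\theta}$. By \eqref{eq:many}, $\nu(Y^*)\gtrsim s^kr^{-f+c_2\theta}$. On the other hand, Fubini's theorem gives
\[
s^{a+\theta}\nu(Y^*)\lesssim\int_Y\mu(S\cap B(x,3R))\,d\nu(x)\lesssim R^{f-\theta}\mu(S).
\]
Therefore
\[
P_\alpha(\eps,\delta)\ge\mu(S)\gtrsim s^{k+a+\theta}\,r^{-f+c_2\theta}\,R^{\theta-f}=r^{k+a-2f+O(\theta)}
\]
for all $\eps\in[r/2,r]$ and all large $n$.
\end{proof}

To apply the proposition to all the measures $\nu_q$ for the same observable, we need one more fact.

\begin{lem}\label{lem:transfer}
Let $X$ be conformal, $0<q\le1$ and $f(q)>k/2$. In any chart, $\Theta_{(\nu_q\times\nu_q)|Z_2}$ is positive almost everywhere on the set where $\Theta_{(\nu_0\times\nu_0)|Z_1}$ is positive.
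\end{lem}

\begin{proof}
Fix $k/2<\gamma<f(q)$, so that $\gamma<D_0$. For small $\rho$, partition $X$ into Borel sets $X_i\subset B(x_i,\rho)$, where the points $x_i\in X$ are $\rho$-separated. Let $\nu_i'$ be the measure on $B(x_i,\rho)$ given by Lemma~\ref{lem:gibbs}(b), and put
\[
\omega_\rho=\Big(\sum_i\nu_0(X_i\cap U_1)\,\nu_i'\Big)\times\Big(\sum_i\nu_0(X_i\cap V_1)\,\nu_i'\Big).
\]
Each factor gives an $s$-ball mass $\lesssim s^{D_0}$ if $s\ge\rho$, and $\lesssim\rho^{D_0}(s/\rho)^\gamma\le s^\gamma$ if $s\le\rho$. So $I_k(\omega_\rho)$ is bounded independently of $\rho$. Moreover, $\omega_\rho\to(\nu_0\times\nu_0)|_{Z_1}$ weakly as $\rho\to0$. By Lemma~\ref{lem:density}, $\Theta_{\omega_\rho}\to\Theta_{(\nu_0\times\nu_0)|Z_1}$ weakly in $L^2$ on every ball. Since $\omega_\rho\ll(\nu_q\times\nu_q)|_{Z_2}$, each $\Theta_{\omega_\rho}$ vanishes almost everywhere on $\{\Theta_{(\nu_q\times\nu_q)|Z_2}=0\}$. Hence so does the weak limit.
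\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:main}]
It suffices to fix an admissible chart and ball, and to consider almost every $\alpha$ satisfying \eqref{eq:positive}. Here $\kappa=\mu$ in (a), and $\kappa=\nu_0$ in (b) and (c).

(a) Apply Proposition~\ref{prop:key} with $\nu=\mu$, $q=1$ and $a=f=D$.

(b) By Lemmas~\ref{lem:gibbs} and~\ref{lem:transfer}, the proposition applies to $\nu_q$ whenever $k/2<f(q)<k$. Using countably many $q$ and continuity, we get for all $\delta<\Delta/5$
\[
\limsup_{\eps\to0}\frac{\log P_\alpha(\eps,\delta)}{\log\eps}\le k+a(q)-2f(q)
\]
for every $q$ in the closure of $\{q\in(0,1]:k/2<f(q)<k\}$. We choose $q$ in this closure as follows, using Lemma~\ref{lem:gibbs}(c) and the identity $f=\tau+qa$.
\begin{itemize}
\item If $k/2<f(\frac12)<k$, take $q=\frac12$. The right side is $k-2\tau(\frac12)=k-D_{1/2}$.
\item If $f(\frac12)\ge k$, take $q\in[\frac12,1)$ with $f(q)=k$. It is $a(q)-k=(k(1-q)-\tau(q))/q$.
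\item If $f(\frac12)\le k/2$, take $q\in(0,\frac12]$ with $f(q)=k/2$. It is $a(q)=(k/2-\tau(q))/q$.
\end{itemize}
In each case the value is one of the terms in \eqref{eq:Gamma}, so it is at most $\Gamma_k$. Together with Theorem~\ref{thm:upper}, this proves that the limit exists and equals both $\Gamma_k$ and the stated value.

If $X$ is not monofractal, then $D_q>D$ for $q<1$ by strict convexity, and $f(\frac12)>D$. For $k\le2D$ we are thus in one of the first two cases. So for some $q\in[\frac12,1)$ we have $0\le\Gamma_k=\frac{1-q}q(k-D_q)\le k-D_q<k-D$.

(c) Now $\mu\asymp\nu_0$ and $\mu(B(x,r))\asymp r^D$. In the notation of Section~\ref{sec:upper}, each $x$ with $\sigma_{\alpha,\eps}(\phi_\alpha(x))>\delta$ has a partner $y$ with $(x,y,\alpha)\in K$ and $\|G_\alpha(x,y)\|<\eps$. Use \eqref{eq:jac} and let $y$ vary over an $\eps$-ball. For small $\eps$ this gives
\[
\eps^DP_\alpha(\eps,\delta)\lesssim(\mu\times\mu)\{z:\Jac A_z\ge c_0/2,\ \|G_\alpha(z)\|\le2L\eps\}.
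\]
The set $\{\Jac A_z\ge c_0/2\}$ is a finite union of compact sets, each admitting a splitting \eqref{eq:split}. By differentiation of measures, the right side is $O(\eps^k)$ for almost every $\alpha$.

For the lower bound let $r=2^{-n}$. Repeat the estimate of $m_2$ in Step 1 with $\nu=\mu$, $R=r$ and $s=r/4$. Since $\sum_nr^{k-D}<\infty$, it shows that for large $n$ the pairs $(x,y)\in Z_1$ with $\|G_\alpha(x,y)\|\le r/4$ and $m_2\le r^D$ have measure $\gtrsim r^k$. Recall that $\phi_\alpha$ is bi-Lipschitz on $U_5$ and on $V_5$. So for such a pair and $\eps\in[r/2,r]$, we have $F_1\asymp F_2\asymp r^D$ and $F_3\le r^D$ at $\phi_\alpha(x)$. By \eqref{eq:var}, $\sigma_{\alpha,\eps}(\phi_\alpha(x))\ge\delta_0$ for some $\delta_0>0$ independent of $\eps$. The partners of a given $x$ have measure $\lesssim r^D$. Hence $P_\alpha(\eps,\delta)\gtrsim r^{k-D}$ for $\delta<\delta_0$.
\end{proof}

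\section{Self-intersection theorem}\label{sec:ess}

We now compare Definition~\ref{def:ess} with non-injectivity. A \emph{transversal crossing} of $\phi_h$ is a regular pair $(x,y)$ with $\phi_h(x)=\phi_h(y)$ and $d\phi_h(E^u(x))+d\phi_h(E^u(y))=\R^k$.

\begin{thm}[{\bf Self-intersection theorem}]\label{thm:ess}
Suppose that $\kappa=\mu$ and $D<k<2D$, or that $X$ is conformal, $\kappa=\mH^{D_0}|_X$ and $D<k<2D_0$.
\begin{enumerate}[\rm(a)]
\item Let $\phi_h$ identify two distinct points of $X$ which are not both periodic. Then every neighbourhood of $0\in\R^m$ contains a set of positive measure of $\alpha$ for which $\phi_\alpha$ has $\kappa$-essential self-intersections. If $k\le2u$, it also contains an $\alpha$ with a transversal crossing.
\item The observables with a transversal crossing form a $C^1$-open set, and all of them have $\kappa$-essential self-intersections.
\item Let $X$ be conformal, $k\le2u$ and $D_0<u+2$. Then for a typical $C^2$ observable, $\phi_h$ is either injective on $X$ or has a transversal crossing.
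\end{enumerate}
\end{thm}

\begin{proof}
We start with two observations. The first is a variant of the rank lemma of \cite{BGS20}.
\begin{itemize}
\item[(O1)] If $x\ne y$, $y$ is not periodic and $c\in\R^k\setminus\{0\}$, then $\sum_{j<k}c_j(\delta_{T^jx}-\delta_{T^jy})$ has an atom on the orbit of $y$. In particular $\rank A_{(x,y)}=k$.
\end{itemize}
This is clear if the two orbits differ. If $x=T^ly$, it holds because $\{j:c_j\ne0\}$ is not invariant under translation by $l$.
\begin{itemize}
\item[(O2)] A free pair $z$ is regular for almost every $\alpha$ in the affine space $\{\alpha:G_\alpha(z)=0\}$. If $k\le2u$, it is a transversal crossing for almost every such $\alpha$.
\end{itemize}
Indeed, the exceptional parameters form an algebraic subset. It is proper because $k>u$ and we can prescribe the values and gradients of $h_\alpha$ at $T^jx$, $T^jy$, $0\le j\le k$.

\smallskip
(a) Let $z$ be the given pair. By (H1), free pairs are dense in $X\times X$. By (O1), for a free $z'$ close to $z$ there is a small $\alpha'$ with $G_{\alpha'}(z')=0$. By (O2) we may assume that $z'$ is regular for $h_{\alpha'}$, and that it is a transversal crossing if $k\le2u$. Take an admissible chart at $z'$ and a small ball $\Omega\ni\alpha'$, and let $\omega=(\kappa\times\kappa)|_{Z_1}$. Since $\supp\kappa=X$, we have $\Lambda_\omega(\Omega)>0$. By Lemma~\ref{lem:density}, $\Theta_\omega>0$ on a subset of $\Omega$ of positive measure.

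\smallskip
(b) Openness follows from the implicit function theorem. Let $(x,y)$ be a transversal crossing, and let $Z$ be a compact neighbourhood of it consisting of regular pairs. By (H1) and the implicit function theorem, the set $Z\cap\{\|G_0\|\le\eps\}$ has volume $\gtrsim\eps^k$ in $W_\eta(x')\times W_\eta(y')$, uniformly for $(x',y')$ close to $(x,y)$. Integrate over $(x',y')$, using (H2) or Lemma~\ref{lem:gibbs}.

\smallskip
(c) Let $d^uG_\alpha(z)$ be the derivative of $G_\alpha$ along $E^u(x)\oplus E^u(y)$. We claim that for almost every $\alpha$,
\begin{equation}\label{eq:corank}
x\ne y,\ G_\alpha(x,y)=0\quad\Longrightarrow\quad x,y\text{ are not both periodic and }\rank d^uG_\alpha(x,y)\ge k-1.
\end{equation}
Each of the countably many pairs of distinct periodic points is identified only for $\alpha$ in a proper affine subspace. For the other pairs we use the covering argument of \cite{SYC91,BGS20} in the following form. Let $\Phi_z\colon\R^m\to\R^l$ be affine surjections, locally Lipschitz in $z\in Z$, and let $E\subset\R^l$ be an algebraic set of codimension $c>\dim_HZ$. Then $\bigcup_z\Phi_z^{-1}(E)$ is Lebesgue null, since locally the points $z$ in a ball of radius $\rho$ contribute measure $\lesssim\rho^c$.

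For free pairs take $\Phi_z(\alpha)=(G_\alpha(z),d^uG_\alpha(z))$. This is onto by interpolation, and Lipschitz in $z$ in local frames by Lemma~\ref{lem:gibbs}(d). The conditions $G=0$ and $\rank d^uG\le k-2$ have codimension
\[
k+2(2u-k+2)\ge2u+4>2D_0=\dim_H(X\times X).
\]
The non-free pairs lie in countably many Lipschitz images of $X$, so they have dimension at most $D_0$. For those with $x\ne y$ and, say, $y$ not periodic, take $\Phi_z(\alpha)=(G_\alpha(z),d\phi_\alpha|E^u(y))$. This is onto by (O1) and interpolation. If $k\ge u+2$, the condition $G=0$ alone has codimension greater than $D_0$. If $k=u+1$, then $\rank d^uG\le k-2$ forces $d\phi_\alpha|E^u(y)$ to be non-injective, and the total codimension is $u+3>D_0$. This proves the claim.

Let $\mathcal B$ be the measurable set of $\alpha$ satisfying \eqref{eq:corank} for which $\phi_\alpha$ is not injective and has no transversal crossing. We show that no $\alpha_0\in\mathcal B$ is a density point of $\mathcal B$, so that $\mathcal B$ is null. Let $G_{\alpha_0}(z)=0$, where $z=(x,y)$ and $x\ne y$. Choose a small $k$-dimensional $C^2$ disc $\Sigma\subset W_\eta(x)\times W_\eta(y)$ through $z$, such that $G_{\alpha_0}|_\Sigma$ has rank at least $k-1$ at $z$. By (O1) we may assume that a splitting \eqref{eq:split} holds on $\Sigma$.

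For almost every $\alpha$, all zeros of $G_\alpha$ in $\Sigma$ are transversal crossings. Indeed, since $k>u$, almost every point of $\Sigma$ is free. By (O2) and Fubini's theorem, for almost every $\beta$, almost every $z'\in\Sigma$ is regular for the parameter $(g_\beta(z'),\beta)$. The $C^1$ map $g_\beta\colon\Sigma\to\R^k$ sends the remaining points to a null set, and its critical values are null by Sard's theorem.

It remains to find a set of $\alpha$ of positive lower density at $\alpha_0$ for which $G_\alpha$ has a zero in $\Sigma$. After a linear change of coordinates in $\R^k$, write $G=(G',G'')\in\R^{k-1}\times\R$, where $G'_{\alpha_0}|_\Sigma$ is a submersion at $z$. For $\alpha$ near $\alpha_0$, the zero set of $G'_\alpha$ near $z$ is a curve $\xi\mapsto z_\alpha(\xi)$, parametrized by a coordinate of $\Sigma$, with $z_{\alpha_0}(0)=z$. The function $\psi(\alpha,\xi)=G''_\alpha(z_\alpha(\xi))$ is $C^1$, and $\psi(\alpha_0,0)=0$. By implicit differentiation, $\ell_\xi=\partial_\alpha\psi(\alpha_0,\xi)$ is a non-trivial linear combination of the rows of $A_{z_{\alpha_0}(\xi)}$.

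Choose a small $\xi$ such that one coordinate of $z_{\alpha_0}(\xi)$ is not periodic and lies outside the orbits of $x$ and $y$. By (O1), the functionals $\ell_0$ and $\ell_\xi$ are linearly independent. Changing the sign of $G''$ if necessary, assume $\psi(\alpha_0,\xi)\ge0$. Take a cone with non-empty interior on which $\ell_\xi(v)\gtrsim\|v\|$ and $-\ell_0(v)\gtrsim\|v\|$. For small non-zero $\alpha-\alpha_0$ in this cone we have $\psi(\alpha,\xi)>0>\psi(\alpha,0)$. Hence $G_\alpha$ has a zero in $\Sigma$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:simple}]
Here $X$ is conformal and $u<D\le D_0\le u+1=\dim M$. Hence
\[
f(\tfrac12)\le D_0\le\dim M\le k\le2u<2D\le2f(\tfrac12).
\]
The dichotomy follows from Theorem~\ref{thm:ess}(b),(c) and the middle case of Theorem~\ref{thm:main}(b). Theorem~\ref{thm:ess}(a),(b), applied to $h=0$, give a non-empty open set of observables with non-injective $\phi_h$. If $X$ is monofractal, then (ii) holds by Theorem~\ref{thm:main}(c). Otherwise $D_{1/2}>D$ by Lemma~\ref{lem:gibbs}(c).
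\end{proof}

\begin{rem}[{\bf Baire generic observables}]
Assertion (ii) also fails if genericity is meant in the sense of category. Let $X$ and $k$ be as in Theorem~\ref{thm:simple}, with $X$ not monofractal. Let $\mathcal U$ be a small $C^r$ neighbourhood, $r\ge1$, of an observable with a transversal crossing. One chart and one $\Delta$ serve all $h\in\mathcal U$. So for a fixed $\delta<\Delta/5$, the limit in Theorem~\ref{thm:simple} equals $k-D_{1/2}$ on a dense subset of $\mathcal U$. By Fatou's lemma, $h'\mapsto P_{h'}(\eps,\delta)$ is lower semicontinuous at $h$ whenever $\{\|\phi_h(x)-\phi_h(y)\|=\eps\}$ is $\mu\times\mu$-null, which holds for all but countably many $\eps$. Thus, for every $n$, the set of $h$ with $P_h(\eps,\delta)>\eps^{k-D_{1/2}+1/n}$ for some $\eps<1/n$ has dense interior in $\mathcal U$. The upper bound in (ii) therefore fails on a residual subset of $\mathcal U$.
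\end{rem}

\begin{rem}
Outside the range of Theorem~\ref{thm:ess}(c), in particular for $k>2u$, we do not prove that a typical non-injective $\phi_h$ has essential self-intersections. Part (a) is nevertheless enough to show that $\Gamma_k$ cannot be increased in Theorem~\ref{thm:upper}, for any conformal attractor and any $D<k<2D_0$. For non-conformal attractors we place the exponent between $\Gamma_k$ and $k-D$, under the hypotheses of Theorem~\ref{thm:main}(a). For non-uniformly hyperbolic attractors we prove only the upper bound on $P_h$.
\end{rem}

\section{Examples}\label{sec:ex}

\subsection{A counterexample to assertion (ii)}
On $X=M=\R^2/\Z^2$ let
\[
T(x,y)=\Big(2x+y+\frac c{2\pi}\sin2\pi x,\ x+y\Big).
\]
For small $c\ne0$ this is a transitive Anosov diffeomorphism, and $D_0=2$. If it were monofractal, the proof of Lemma~\ref{lem:gibbs} would give $\zeta(0)=1$ and $J\lambda=1$ at the fixed point $0$. But $\det dT(0)=1+c$. Hence $1<D<D_{1/2}<2$. Take $k=2$. The torus does not embed in the plane, so $\phi_h$ is never injective. By Theorem~\ref{thm:simple}, a typical $C^2$ observable satisfies $P_h(\eps,\delta)=\eps^{2-D_{1/2}+o(1)}$ for small $\delta$. Thus assertion (ii) fails here for a typical observable.

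\subsection{A counterexample to assertion (iv)}
On the solid torus $\R/\Z\times\{w\in\mathbb C:|w|\le1\}$ consider the solenoid
\[
T(\vartheta,w)=\Big(2\vartheta,\ \lambda(\vartheta)e^{2\pi ij\vartheta}w+\tfrac12e^{2\pi i\vartheta}\Big),\qquad
\lambda(\vartheta)=\tfrac14\exp\big(\tfrac1{10}\cos2\pi\vartheta-c\big),
\]
where $c>0$ and $j\in\Z$. For the standard embedding of the solid torus in $\mathbb S^3$, the image of $T$ is again unknotted. Choose $j$ so that $T$ sends the longitude of linking number zero to the corresponding longitude of the image. Then $T$ extends to a diffeomorphism of $\mathbb S^3$.

The attractor is conformal with $u=1$, the function $\log J$ is cohomologous to $\log2$, and $\mu$ projects to Lebesgue measure on the circle. Therefore
\[
D=1-\zeta'(1)=1+\frac{\log2}{\log4+c}<\frac32.
\]
The function $\cos2\pi\vartheta$ has mean zero for the measure of maximal entropy and is not a coboundary, so $\Press(\frac1{20}\cos2\pi\vartheta)>\log2$. For small $c$ this gives $\Press(\frac12\log\lambda)>0$, that is, $D_0=1+\zeta(0)>\frac32$.

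Thus $k=3$ satisfies $2D<k<2D_0$. By Theorems~\ref{thm:main}(b) and~\ref{thm:ess}(a), there is a set of polynomial observables of positive Lebesgue measure on which $P_h(\eps,\delta)=\eps^{\Gamma_3+o(1)}$ for small $\delta$, with $\Gamma_3<\infty$. For these observables $P_h(\eps,\delta)>0$ for all small $\eps$, contrary to assertion (iv).

\end{document}
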